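\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\N{\mathbb N}\def\Z{\mathbb Z}\def\E{\mathbb E}
\def\LL{\mathcal L}\def\B{\mathcal B}\def\HH{\mathcal H}\def\I{\mathbf 1}

\begin{document}

\title[Excesses of time averages]{Marked point processes of excesses for time averages of chaotic observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the excesses over high thresholds of time averages of an observable, taken over a long sliding window along an orbit. For systems modelled by a Young tower and arbitrary non-lattice H\"older observables, we prove that the marked point processes of these excesses converge to compound Poisson processes, provided that a pressure gap holds. We identify the return time with its exact prefactor, the extremal index, and the joint law of the peak, area and size of a cluster. The peaks are always exponential. As a consequence we obtain the limit distribution in the Erd\H{o}s--R\'enyi law for dynamical systems. For Gibbs measures of Axiom A systems, the maximum of $n$ moving sums obeys the Gumbel law for all window lengths between $c\log n$ and $o(n)$, for every $c$ above the Erd\H{o}s--R\'enyi threshold. The results also apply to dispersing billiards and H\'enon attractors. For logarithmic windows they need no rate of mixing, and they cover intermittent maps.
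\end{abstract}

\maketitle

\section{Introduction}

The extreme value theory of dynamical systems describes the times at which an observable exceeds a high threshold along a typical orbit (see \cite{book}). For the assessment of risk, the size of the excesses matters as much as their timing. Freitas, Freitas and Magalh\~aes \cite{FFM}, building on \cite{FFT,L91}, therefore marked each cluster of exceedances by its peak over the threshold (POT), its area over the threshold (AOT) or its number of exceedances (REPP). They proved convergence to compound Poisson processes. In the examples where they compute the limit, the map is expanding or has an expanding first return map, the invariant measure has a regular density, and the observable is a function of the distance to a point. Clusters appear when that point is periodic.

Restrictions of this kind are hard to avoid. The exceedances of an instantaneous observable are governed by the invariant measure near the set where the observable is maximal. On a strange attractor this measure is typically singular, and observables of physical interest have no general reason to have Pareto tails. See \cite{HVRSB,LFWK} for examples and conjectures.

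The damage caused by a heat wave or a drought, however, accumulates over time. What is monitored in such problems is a moving sum
\[
Y_j=\sum_{i=j}^{j+L-1}\varphi\circ f^i
\]
of an ordinary bounded observable $\varphi$, with $L$ large. Return times of such events are estimated in climate science from large deviation rate functions \cite{GLW,RWB}, which give only their exponential order. In this paper we show that for moving sums the whole theory of marked excesses holds, whatever the geometry of the attractor and the shape of $\varphi$.

In the dynamical setting, the maximum $M_n=\max_{0\le j<n}Y_j$ has been studied through Erd\H{o}s--R\'enyi laws. These give the almost sure limit of $M_n/L$ when $L$ is a multiple of $\log n$. See \cite{CC} for expanding maps, where the fluctuations of $M_n$ are also shown to be $O(\log L)$, and \cite{DN,HN} for non-uniformly hyperbolic systems. Sharp large deviations for a single window are known for uniformly expanding systems \cite{CC,FH}. Exponential approximations for occurrence times of rare events under strong mixing go back to \cite{GS}. Windows of fixed length are treated in \cite{CHNT}. To our knowledge, neither the limit law of $M_n$, nor the extremal index, nor the law of the marks has been obtained for growing windows and general H\"older observables.

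In the classical literature, the limit law of $M_n$ for independent summands is due to Koml\'os and Tusn\'ady \cite{KT}; see also \cite{PK,FS}. Chan and Lai \cite{CL} treat Markov random walks, and Chakrabarty and Samorodnitsky \cite{CS} study clusters of large deviations of linear processes. The description of a cluster by a two-sided walk comes from this literature. Its Brownian counterpart is due to Pickands \cite{P}.

Our main result is Theorem~\ref{thm:main}. Suppose that $\varphi$ has mean zero, let $P$ be its logarithmic moment generating function, and take the threshold $LP'(\beta)$. The clusters of exceedances form a Poisson process with independent marks, and the return time is asymptotic to
\begin{equation}\label{eq:T}
\mathcal T(L,\beta)=\frac{\beta\sqrt{2\pi P''(\beta)L}}{\theta(\beta)A(\beta)}\;e^{L(\beta P'(\beta)-P(\beta))},
\end{equation}
with constants $\theta(\beta)$ and $A(\beta)$ that we identify. The formula remains valid as $\beta\to0$, as long as $\beta^2L\to\infty$, so it joins the large deviation and Gaussian regimes. Clustering is always present, and it has nothing to do with periodic points. Theorem~\ref{thm:gumbel} deduces the Gumbel law for $M_n$. Theorem~\ref{thm:appl} applies these results to Axiom A systems, to towers with exponential tails, and to intermittent maps.

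The single dynamical hypothesis is a pressure gap, related to strong positive recurrence \cite{CyS,BCS}. It is imposed on the system tilted by $e^{\beta\varphi}$, so the original system may mix arbitrarily slowly when $\beta>0$. In Section~\ref{sec:operators} we turn the gap into a spectral gap on a space adapted to the tilt, by a variant of Young's weighted norms \cite{Y98}. In Section~\ref{sec:shape} we find the tail process, in the sense of \cite{BS}, and show that clusters are short. For $\beta>0$ this uses the absolute continuity of the conditional law of the future, an idea found in \cite{Z}, in place of decay of correlations. Section~\ref{sec:convergence} concludes with Berman's size-biasing \cite{Be} and Leadbetter's blocks.

We treat discrete time only, and we give no rates of convergence. For general towers with exponential tails, we verify the gap only for levels in an interval next to the mean.

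\section{The setting and statement of results}

\subsection{Towers and observables}
Let $\mathcal A$ be a countable set of \emph{excursions}, with lengths $R:\mathcal A\to\N$ whose greatest common divisor is $1$. The states are the pairs $(\omega,\ell)$ with $0\le\ell<R(\omega)$. From $(\omega,\ell)$ one moves to $(\omega,\ell+1)$, except from the top state $(\omega,R(\omega)-1)$, which leads to any $(\omega',0)$. Let $\Sigma$ and $\Sigma^+$ be the spaces of two-sided and one-sided paths, and let $T$ be the shift. Write $\ell(x)$ for the level of $x_0$, and $\Delta=\{\ell=0\}$ for the base. Put $s(x,x')=0$ if $x_0\ne x_0'$. Otherwise, let $s(x,x')$ be the number of consecutive excursions, starting with the current one, on which $x$ and $x'$ agree.

Let $\mu$ be a $T$-invariant probability on $\Sigma$, positive on cylinders, and let $\E$ denote its expectation. Its transfer operator on $\Sigma^+$ is $\LL v(x)=\sum_{Ty=x}g(y)v(y)$, where $g(y)=1$ unless $Ty\in\Delta$. We assume that, for some $\gamma\in(0,1)$,
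\begin{equation}\tag{T}
|\log g(y)-\log g(y')|\le C\gamma^{s(Ty,Ty')}\quad\text{whenever }y_0=y_0'.
\end{equation}
This is a Young tower with no condition on its tails. The system $(\Sigma^+,T,\mu)$ is exact \cite[Theorem~1]{Y99}.

\begin{definition}
A bounded function $\varphi:\Sigma\to\R$ is \emph{regular} if:
\begin{itemize}
\item[(H1)] $|\varphi(x)-\varphi(x')|\le C\gamma^k$ whenever $k\ge0$ and $x_j=x'_j$ for all $j\ge-k$;
\item[(H2)] $\sum_{j<R(\omega)}|\varphi(T^jx)-\varphi(T^jx')|\le C\gamma^{s(x,x')}$ whenever $x,x'\in\Delta$ have the same past and the same current excursion $\omega$.
\end{itemize}
Put $X_j=\varphi\circ T^j$ and $S_N\varphi=X_0+\dots+X_{N-1}$. We call $\varphi$ \emph{non-degenerate} if its averages over periodic orbits are not all equal. We call it \emph{non-lattice} if there are no $t\ne0$ and $c\in\R$ such that $tS_N\varphi(x)\in cN+2\pi\Z$ whenever $T^Nx=x$.
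\end{definition}

A non-lattice function is non-degenerate. A system is \emph{modelled} by the tower if it is a measure preserving factor of $(\Sigma,T,\mu)$, and we identify its observables with their lifts. From now on $\varphi$ is regular and $\E\varphi=0$.

\subsection{The pressure gap}
Let $\Omega_N=\{x:T^jx\notin\Delta\text{ for }1\le j\le N\}$, and set
\[
P(b)=\limsup_{N\to\infty}\frac1N\log\E\big[e^{bS_N\varphi}\big],\qquad
P_\infty(b)=\limsup_{N\to\infty}\frac1N\log\E\big[e^{bS_N\varphi};\Omega_N\big].
\]

\medskip\noindent\textbf{Condition} $(G_\beta)$. \emph{We say that $(G_\beta)$ holds if $P_\infty(\beta)<P(\beta)$.}\medskip

Since $\varphi$ is bounded, this condition is open in $\beta$. Condition $(G_0)$ says that the tower has exponential tails. We shall see that if $(G_\beta)$ holds and $\varphi$ is non-degenerate, then $P$ is analytic near $\beta$ and $P''(\beta)>0$. Write $I(b)=bP'(b)-P(b)$, which is the rate function at the level $P'(b)$. Under $(G_0)$, write $\sigma^2=P''(0)$.

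\subsection{Marked point processes}
Take integers $L_n\to\infty$ and numbers $\beta_n>0$ such that
\begin{equation}\label{eq:regime}
\beta_n\to\beta\ge0\qquad\text{and}\qquad\beta_n^2L_n\to\infty.
\end{equation}
Define the moving sums, the thresholds and the normalised excesses by
\[
Y_j=X_j+\dots+X_{j+L_n-1},\qquad u_n=L_nP'(\beta_n),\qquad Z_j=\beta_n(Y_j-u_n).
\]
The time scale of a cluster is $\kappa_n=1$ if $\beta>0$, and $\kappa_n=\lceil(\sigma\beta_n)^{-2}\rceil$ if $\beta=0$. Put
\[
p_n=\mu(Y_0>u_n),\qquad q_n=\frac{e^{-L_nI(\beta_n)}}{\beta_n\sqrt{2\pi P''(\beta_n)L_n}},\qquad v_n=\frac{\kappa_n}{p_n}.
\]
An \emph{exceedance} is a time $j\ge0$ with $Z_j>0$. Two successive exceedances belong to the same \emph{cluster} if their windows overlap. The POT, AOT and REPP marks of a cluster $\mathcal C$ are the three components of
\begin{equation}\label{eq:marks}
D(\mathcal C)=\Big(\max_{j\in\mathcal C}Z_j,\ \frac1{\kappa_n}\sum_{j\in\mathcal C}Z_j,\ \frac{\#\mathcal C}{\kappa_n}\Big).
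\end{equation}
The marked point process is $N_n=\sum_{\mathcal C}\delta_{(\min\mathcal C/v_n,\,D(\mathcal C))}$.

We now describe the limit. Suppose first that $\beta>0$, and let
\[
A(\beta)=\lim_{N\to\infty}e^{-NP(\beta)}\,\E e^{\beta S_N\varphi}.
\]
Under the probability proportional to $e^{\beta S_N\varphi}\mu$, let $\xi^-$ and $\xi^+$ be the limits in distribution of the sequences $(X_j)_{j\in\Z}$ and $(X_{N+j})_{j\in\Z}$. They describe the orbit seen from the beginning and from the end of an exceptional window. Take them independent, and define a two-sided walk by
\[
W(0)=0,\qquad W(j+1)-W(j)=\beta(\xi_j^+-\xi_j^-),\qquad W(s)=W(\lfloor s\rfloor).
\]
If $\beta=0$, put $A(0)=1$ and $W(s)=\sqrt2B(s)-|s|$, where $B$ is a two-sided Brownian motion.

In both cases let $\mathcal Z=\mathsf E+W$, where $\mathsf E$ is an independent standard exponential variable. The marks of $\mathcal Z$ are
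\[
\mathsf d=(\mathsf d_1,\mathsf d_2,\mathsf d_3)=\Big(\sup_s\mathcal Z(s),\ \int\max\{\mathcal Z(s),0\}\,ds,\ \int\I_{\mathcal Z(s)>0}\,ds\Big).
\]
Writing $\mathbf P$ and $\mathbf E$ for the law of these objects and its expectation, set
\begin{equation}\label{eq:pi}
\theta(\beta)=\mathbf E\big[1/\mathsf d_3\big],\qquad
\pi_\beta(\,\cdot\,)=\frac1{\theta(\beta)}\,\mathbf E\big[\I_{\mathsf d\in\,\cdot\,}/\mathsf d_3\big].
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:regime} and $(G_\beta)$. Suppose that $\varphi$ is non-lattice; if $\beta=0$ it is enough that $\varphi$ be non-degenerate. Then the objects above are well defined, $A(\beta)>0$, and:
\begin{enumerate}
\item $p_n\sim A(\beta)q_n$.
\item $N_n$ converges in distribution to the Poisson process on $[0,\infty)\times[0,\infty)^3$ with intensity $\theta(\beta)\,dt\otimes\pi_\beta$. In particular, the POT, AOT and REPP processes converge jointly to compound Poisson processes.
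\item The POT marginal of $\pi_\beta$ is the standard exponential law.
\item $\theta(0)=1$, and for $\beta>0$,
\[
\theta(\beta)=\mathbf E\max\big\{1-e^{\sup_{j\ge1}W(j)},\,0\big\}\in(0,1).
\]
\end{enumerate}
\end{theorem}

Thus the extremal index is $\theta(\beta)/\kappa_n$. Let $\tau_n$ be the first exceedance, and recall the return time $\mathcal T$ from \eqref{eq:T}.

\begin{corollary}\label{cor:return}
Assume \eqref{eq:regime} and $(G_\beta)$, and let $\varphi$ be non-lattice. Then $\tau_n/\mathcal T(L_n,\beta_n)$ converges in distribution to a standard exponential variable. The function $\theta A$ is continuous at every $b>0$ for which $(G_b)$ holds. Under $(G_0)$ we have $\theta(b)A(b)\sim\sigma^2b^2$ as $b\downarrow0$.
\end{corollary}

\begin{theorem}\label{thm:gumbel}
Let $\varphi$ be non-lattice, and let $M_n=\max_{0\le j<n}Y_j$.
\begin{enumerate}
\item Assume $(G_\beta)$ for some $\beta>0$, and let $L_n=\lfloor\log n/I(\beta)\rfloor$. Then
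\[
\beta\big(M_n-L_nP'(\beta)\big)+\tfrac12\log L_n-\big(\log n-L_nI(\beta)\big)-\log\frac{\theta(\beta)A(\beta)}{\beta\sqrt{2\pi P''(\beta)}}
\]
converges in distribution to the Gumbel law $\exp(-e^{-x})$.
\item Assume $(G_b)$ for all $b\in[0,\beta_*)$, where $0<\beta_*\le\infty$, and let $I_*=\sup_{0\le b<\beta_*}I(b)$. Let $L_n$ be any sequence with
\[
L_n=o(n)\qquad\text{and}\qquad\limsup_{n\to\infty}\frac{\log n}{L_n}<I_*.
\]
For large $n$ there is $\beta_n\in(L_n^{-1/2},\beta_*)$, staying away from $\beta_*$, with $\mathcal T(L_n,\beta_n)=n$. For any such choice, $\beta_n(M_n-L_nP'(\beta_n))$ converges in distribution to the Gumbel law.
\end{enumerate}
\end{theorem}

\section{Applications to dynamical systems}

In this section observables are centred. The word non-lattice refers to the periodic orbits of the tower.

\begin{theorem}\label{thm:appl}
In each of the following cases the system is modelled by a tower and $\varphi$ is regular.
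\begin{enumerate}
\item $f$ is an Axiom A diffeomorphism restricted to a mixing basic set, or a mixing expanding map; $\mu$ is the equilibrium state of a H\"older potential; and $\varphi$ is H\"older. Here $(G_\beta)$ holds for all $\beta\ge0$.
\item $f$ has an aperiodic tower with exponential tails in the sense of \cite{Y98}; $\mu$ is its SRB measure; and $\varphi$ is H\"older. Here $(G_\beta)$ holds for all $\beta$ in some interval $[0,\beta_*)$.
\item $f$ is the intermittent map of \cite{LSV}, given by $x(1+2^\alpha x^\alpha)$ on $[0,\frac12)$ and by $2x-1$ on $[\frac12,1]$, with $0<\alpha<1$; $\mu$ is its absolutely continuous invariant probability; and $\varphi$ is Lipschitz. Here $(G_\beta)$ holds if and only if $P(\beta)>\beta\varphi(0)$. In particular, it holds for all $\beta>0$ when $\varphi(0)<0$.
\end{enumerate}
\end{theorem}

Towers with exponential tails have been constructed for dispersing billiards and Collet--Eckmann quadratic maps \cite{Y98,Ch}, and for H\'enon attractors \cite{BY}. As is customary, we consider the aperiodic case.

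\begin{proof}
(1) Code $f$ by a mixing subshift of finite type \cite{Bo}, and take as excursions the first return loops to a fixed symbol. Properties (T), (H1) and (H2) follow from the H\"older continuity of the normalised potential $\phi$ and of $\varphi$. By the Gibbs property, $P(\beta)$ is the pressure of $\phi+\beta\varphi$, while $P_\infty(\beta)$ is at most its pressure on the subshift that omits the symbol. The second number is strictly smaller, because the equilibrium state of a H\"older potential is unique and has full support.

(2) Take as excursions the Markov returns of \cite{Y98}. The distortion bound for the quotient map gives (T). Exponential contraction along stable leaves gives (H1), and backward contraction along unstable leaves gives (H2). Exponential tails give $(G_0)$, and the condition is open.

(3) Use first returns to $[\frac12,1]$. Property (T) is verified in \cite{Y99}, and (H1) is trivial. For two points with the same return time $R$, the standard distortion estimates give
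\[
|f^jx-f^jx'|\le C(R-j)^{-1-1/\alpha}|f^Rx-f^Rx'|\qquad(1\le j<R),
\]
and this implies (H2). The measure of $\Omega_N$ decays polynomially, and $S_N\varphi=N\varphi(0)+o(N)$ uniformly on $\Omega_N$. Hence $P_\infty(\beta)=\beta\varphi(0)$. Finally, $P\ge0$ by Jensen's inequality.
\end{proof}

\begin{remark}
The non-lattice condition is typical. Take three distinct periodic orbits coming from the tower, and let $a_1,a_2,a_3$ be the averages of $\varphi$ over them. If $(a_2-a_1)/(a_3-a_1)$ is irrational, then $\varphi$ is non-lattice. This excludes only countably many hyperplanes of observables.
\end{remark}

\begin{remark}
Neither hypothesis can simply be dropped. For the doubling map with $\varphi=\pm1$ on the two halves of the interval, $M_n$ is an integer, so Theorem~\ref{thm:gumbel}(1) fails. In case (3) above, suppose that $0<a<\varphi(0)$. Orbits starting near $0$ give $\mu(S_L\varphi>La)\ge cL^{1-1/\alpha}$, so exceedances of the level $a$ are not even exponentially rare.
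\end{remark}

\section{Transfer operators under the pressure gap}\label{sec:operators}

\subsection{Reduction to the one-sided tower}
Let $\HH$ be the algebra of bounded functions $G$ on $\Sigma^+$ with $|G(x)-G(x')|\le C_G\gamma^{s(x,x')}$. Let $\mathcal U$ be the algebra of functions $G$ on $\Sigma$ such that $G\circ T^k\in\HH$ for some $k\ge0$. The following is Sinai's lemma. We replace $\gamma$ by $\sqrt\gamma$ when using it.

\begin{lemma}\label{lem:sinai}
We have $\varphi=\psi+\chi-\chi\circ T$, where $\chi$ is bounded and $\psi\in\HH$ satisfies (H2). All the functions $\varphi\circ T^j$ and $\chi\circ T^j$ are uniform limits of elements of $\mathcal U$.
\end{lemma}

\begin{proof}
Let $\hat x$ be obtained from $x$ by replacing every excursion before the current one by a fixed $\omega_*$. Put $\chi(x)=\sum_{j\ge0}(\varphi(T^jx)-\varphi(T^j\hat x))$. Then
\[
\psi(x)=\varphi(\hat x)+\sum_{j\ge0}\big(\varphi(T^{j+1}\hat x)-\varphi(T^j\widehat{Tx})\big).
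\]
Both series converge by (H1), and the second one vanishes unless $Tx\in\Delta$. To compare two points with the same past and $s$ common excursions, use (H2) on the first $s/2$ excursions and (H1) afterwards. Each series then changes by $O(\gamma^{s/2})$. Finally, if $G$ is $\varphi\circ T^j$ or $\chi\circ T^j$, then the functions $G(T^k\widehat{T^{-k}x})$ lie in $\mathcal U$, and they converge uniformly to $G$ by (H1).
\end{proof}

Put $\LL_zv=\LL(e^{z\psi}v)$ and $g_N=\prod_{j<N}g\circ T^j$, and let $k_N(y)$ be the number of $j\in[1,N]$ with $T^jy\in\Delta$. Suppose that $x_0=x_0'$, or that $x,x'\in\Delta$. Then the preimages of $x$ and $x'$ under $T^N$ come in pairs $y,y'$ with the same first $N$ states. By (T) and (H2),
\begin{equation}\label{eq:dist}
\begin{gathered}
|\log g_N(y)-\log g_N(y')|+|S_N\psi(y)-S_N\psi(y')|\le C\gamma^{s(x,x')},\\
s(y,y')=s(x,x')+k_N(y).
\end{gathered}
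\end{equation}
In particular, if $T^Ny\in\Delta$, then $g_N(y)$ is comparable to the measure of the cylinder $[y_0\dots y_{N-1}]$.

\subsection{The spectral gap}

\begin{proposition}\label{prop:spectral}
Assume $(G_\beta)$, and let $\varphi$ be non-degenerate. There are an integrable function $w\ge1$ and a Banach space $\B\supset\HH$ of functions on $\Sigma^+$, with $|v|\le\|v\|w$, on which $z\mapsto\LL_z$ is entire. There are also $\delta,c>0$ and $\rho<1$ such that the following hold for $b\in U=[\beta-\delta,\beta+\delta]$.
\begin{enumerate}
\item $P$ extends analytically to the points $z=b+it$ with $|t|\le\delta$, and there
\[
\LL_z^N=e^{NP(z)}\big(\Pi_z+O(\rho^N)\big).
\]
Here $\Pi_z$ is an analytic family of projections of rank one, and $\int\Pi_\beta1\,d\mu>0$.
\item $P''(b)>0$, and $\|\LL_{b+it}^N\|\le Ce^{NP(b)-cNt^2}$ for $|t|\le\delta$.
\item If $\varphi$ is non-lattice, then $e^{-NP(b)}\|\LL_{b+it}^N\|$ decays exponentially, uniformly for $t$ in a given compact subset of $\R\setminus\{0\}$ and $b$ close enough to $\beta$.
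\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the space.} Choose $\lambda$ with $P_\infty(\beta)<\log\lambda<P(\beta)$. For $k\le\ell(x)$ the preimage $T^{-k}x$ is unique, and we set
\[
w(x)=\sum_{k=0}^{\ell(x)}\lambda^{-k}e^{\beta S_k\psi(T^{-k}x)}.
\]
Then $w=1$ on $\Delta$, and $\int w\,d\mu=\sum_k\lambda^{-k}\E[e^{\beta S_k\psi};\Omega_k]<\infty$. Let $\B$ be defined by the norm
\[
\|v\|=\sup\frac{|v|}{w}+\sup_{x_0=x_0'}\frac{|v(x)-v(x')|}{w(x)\gamma^{s(x,x')}}.
\]
By \eqref{eq:dist} we have $w\in\B$. Elements of $\HH$ act on $\B$ by bounded multiplication. The unit ball of $\B$ is totally bounded in $L^1(\mu)$. Indeed, its elements are dominated by $w$, and they vary by at most $\gamma^kw$ on each cylinder that fixes $k$ excursions.

The definition of $w$, together with the comparison of $g$ with the measure of cylinders, gives
\begin{equation}\label{eq:w}
\LL_\beta^Nw(x)\le\lambda^Nw(x)\ \text{ if }\ell(x)\ge N,\qquad\LL_\beta w\le C\int w\,d\mu\ \text{ on }\Delta.
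\end{equation}
Put $m_N=\sup\LL_\beta^Nw/w$ and $\varrho=\lim m_N^{1/N}$. Since $\E e^{\beta S_N\psi}\le m_N\int w\,d\mu$, we have $\varrho\ge e^{P(\beta)}>\lambda$.

\emph{Step 2: quasi-compactness.} Write $J_N=g_Ne^{\beta S_N\psi}$. By \eqref{eq:w}, there is $\eta\in(0,\gamma)$ with $\eta^{\I_\Delta}\LL_\beta w\le\lambda w$. Iterating this inequality gives
\[
\sum_{T^Ny=x}J_N(y)\eta^{k_N(y)}w(y)\le\lambda^Nw(x).
\]
Write $\gamma=\eta^\iota$ with $0<\iota<1$. By H\"older's inequality there is $\varrho_0\in(\lambda,\varrho)$ such that
\begin{equation}\label{eq:returns}
\sum_{T^Ny=x}J_N(y)\gamma^{k_N(y)}w(y)\le\lambda^{\iota N}m_N^{1-\iota}w(x)\le C\varrho_0^Nw(x).
\end{equation}
If $T^Ny\in\Delta$, then $|v(y)|$ exceeds the average of $|v|$ over $[y_0\dots y_{N-1}]$ by at most $\|v\|w(y)\gamma^{k_N(y)}$. Hence $\LL_\beta^N|v|\le C_N\|v\|_1+C\varrho_0^N\|v\|$ on $\Delta$. At a point $x$ of level $\ell<N$ we have
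\[
\LL_\beta^N|v|(x)\le\lambda^\ell w(x)\sup_\Delta\LL_\beta^{N-\ell}|v|,
\]
and at higher levels \eqref{eq:w} applies. So the bound on $\Delta$ holds everywhere, with an extra factor $w$. Moreover, for $x_0=x_0'$, \eqref{eq:dist} and \eqref{eq:returns} give
\[
|\LL_{\beta+it}^Nv(x)-\LL_{\beta+it}^Nv(x')|\le C_t\gamma^{s(x,x')}\big(\LL_\beta^N|v|(x)+\varrho_0^N\|v\|w(x)\big).
\]
Therefore
\[
\|\LL_{\beta+it}^Nv\|\le C_t\varrho_0^N\|v\|+C_{t,N}\|v\|_1,\qquad\|\LL_{\beta+it}^N\|\le C_t(m_N+\varrho_0^N).
\]
By Hennion's theorem \cite{H}, the first inequality and the total boundedness of the unit ball imply that $\LL_{\beta+it}$ has essential spectral radius at most $\varrho_0$. Its spectral radius is at most $\varrho$, with equality when $t=0$ because $w\in\B$. The family $\LL_z=\LL_\beta(e^{(z-\beta)\psi}\,\cdot\,)$ is entire.

\emph{Step 3: the peripheral spectrum.} The operator $\LL_\beta$ has an eigenfunction $v$ whose eigenvalue has modulus $\varrho$. Thus $\varrho^N\int|v|\,d\mu\le\|v\|\int\LL_\beta^Nw\,d\mu$. Pringsheim's theorem, applied to the series $\sum_Ns^{-N-1}\int\LL_\beta^Nw\,d\mu$, shows that $\varrho$ itself is a pole of the resolvent. The leading Laurent coefficient $\Pi$ at $\varrho$ is a non-zero positive operator, and $\LL_\beta\Pi=\Pi\LL_\beta=\varrho\Pi$. Put $h=\Pi w$ and $\nu(v)=\int\Pi v\,d\mu$. Since $|\Pi v|\le\|v\|h$, we have $h\ne0$ and $\nu(w)>0$.

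By \eqref{eq:w}, $\varrho\nu(w)\le\lambda\nu(w)+C\nu(\I_\Delta)$, so $\nu(\I_\Delta)>0$. A non-zero function $u\ge0$ in $\B$ is bounded below on some cylinder that ends in a top state. Hence $\LL_\beta^Nu\ge c\I_\Delta$ for some $N$ and $c>0$. It follows that $\nu(u)>0$. It also follows that a non-negative eigenfunction is positive everywhere, and bounded below on $\Delta$.

Suppose that $\LL_{\beta+it}v=\varrho e^{ic}v$ with $v\neq0$. Then $\varrho|v|\le\LL_\beta|v|$, and applying $\nu$ shows that equality holds. So $|v|>0$ everywhere. Equality in the triangle inequality shows that $\vartheta=v/|v|$ satisfies $e^{it\psi}\vartheta=e^{ic}\vartheta\circ T$. Thus
\[
tS_N\varphi(x)\in cN+2\pi\Z\quad\text{whenever }T^Nx=x.
\]
If $t\ne0$, this says that $\varphi$ is lattice. If $t=0$, it gives $e^{ic}=1$, because $\gcd R=1$.

Since eigenfunctions for $\varrho$ vanish nowhere, they are multiples of $h$. Since $\nu(h)>0$, there is no Jordan block. As $\nu(1)>0$, we conclude that $\varrho=e^{P(\beta)}$. Analytic perturbation theory now gives (1), and upper semicontinuity of the spectral radius gives (3).

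\emph{Step 4: strict convexity.} Let $v_t=\Pi_{\beta+it}h=h+O(t)$. On $\Delta$ we have $|\arg v_t|\le C_0|t|$ for small $t$. By repeating two periodic orbits with different averages, we find $N$ such that every $x\in\Delta$ has two preimages $y,y'\in\Delta$ under $T^N$, in two fixed cylinders, with
\[
|S_N\psi(y)-S_N\psi(y')|\ge2C_0+1.
\]
The two corresponding terms of $\LL_{\beta+it}^Nv_t(x)$ have moduli bounded below. Their arguments differ by an amount between $|t|$ and $C_N|t|$. Hence, for small $t$,
\[
\LL_\beta^N|v_t|-|\LL_{\beta+it}^Nv_t|\ge ct^2\I_\Delta.
\]
Applying $\nu$ gives $\operatorname{Re}P(\beta+it)\le P(\beta)-c't^2$. Thus $P''(\beta)>0$, and (2) follows after decreasing $\delta$.
\end{proof}

If $\beta>0$, then convexity, $P(0)=0$, $P\ge0$ and $P''(\beta)>0$ give $I(\beta)>0$ and $P'(\beta)>0$. If $\beta=0$, then $P(b)=\sigma^2b^2/2+O(b^3)$.

\subsection{Two estimates}
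Let $\alpha(N)$ be the larger of $\E\gamma^{k_N}$ and $\sup|\operatorname{Cov}(G,H)|$. The supremum is over functions $G$ and $H$ bounded by $1$ which depend on the states at times $\le i$ and $\ge i+N$ respectively, for some $i$.

\begin{lemma}\label{lem:mixing}
We have $\alpha(N)\to0$. Under $(G_0)$ the convergence is exponential.
\end{lemma}

\begin{proof}
Suppose that $|G|\le1$ and that $G$ depends on $x_0,\dots,x_{i-1}$. By \eqref{eq:dist}, the function $\LL^iG$ lies in a fixed bounded subset of $\HH$, which is totally bounded in $L^1$. By exactness, $\LL^Nv\to\int v\,d\mu$ in $L^1$, uniformly on this set. Also $k_N\to\infty$ almost everywhere. Under $(G_0)$, use instead Proposition~\ref{prop:spectral} and \eqref{eq:returns} with $\beta=0$.
\end{proof}

From now on the hypotheses of Theorem~\ref{thm:main} are in force, and we write $L,\kappa,u,p,q,v$ without the index $n$. Let $\mathcal F$ be the class of integrable functions $\Theta(y)=\int\hat\Theta(t)e^{ity}\,dt$ with $\hat\Theta$ continuous and compactly supported. It contains strictly positive functions whose transforms have arbitrarily small support, for example sums of two Fej\'er kernels.

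\begin{lemma}\label{lem:upper}
Let $b_j\in U$ and $c_j\in[0,1]$ for $0\le j<N$, with $\sum c_j^2\ge L/4$. Suppose that $[0,N)$ is a union of at most $m$ intervals on which both sequences are constant. Then, for all $y\in\R$ and all Borel sets $H\subset\Sigma^+$,
\[
\E\Big[e^{\sum b_jX_j};\ \beta_n\sum c_jX_j\in[y,y+1],\ T^Nx\in H\Big]\le\frac{C_m}{\beta_n\sqrt L}\,e^{\sum P(b_j)}\int_Hw\,d\mu.
\]
\end{lemma}

\begin{proof}
Replacing $X_j$ by $\psi\circ T^j$ changes both sums by $O(m)$. Choose $\Theta\in\mathcal F$ with $\Theta\ge0$, with $\Theta\ge1$ on a sufficiently long interval around $0$, and with $\hat\Theta$ supported in $|t|\le\delta/(\beta+1)$. The left side is at most
\[
C_m\int_H\int\hat\Theta(t)e^{-ity}\,\LL_{z_{N-1}}\cdots\LL_{z_0}1\,dt\,d\mu,\qquad z_j=b_j+it\beta_nc_j.
\]
The product consists of at most $m$ powers. By Proposition~\ref{prop:spectral}(2), its norm is at most $C^m\exp(\sum P(b_j)-ct^2\beta_n^2L/4)$. Integrating in $t$ gives the claim.
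\end{proof}

Taking $b_j=\beta_n$ and $c_j=1$ for $0\le j<L$, we obtain
\begin{equation}\label{eq:slab}
\mu\big(Z_0\in[y,y+1],\ T^Lx\in H\big)\le Cqe^{-y}\int_Hw\,d\mu.
\end{equation}

\section{The shape of a cluster}\label{sec:shape}

We call $[k\kappa,(k+1)\kappa)$ the $k$-th \emph{cell}. Let $E_k$ be the event that $Z_j>0$ for some $j$ in this cell.

\subsection{Oscillations in the Gaussian regime}
In this subsection $\beta=0$. Given $i\ge0$ and $y\in\R$, put $V=\frac12(Z_0+Z_i)$ and $c_j=\frac12(\I_{[0,L)}(j)+\I_{[i,i+L)}(j))$. Define a finite measure $Q=Q_{i,y}$ by
\[
Q(F)=\beta_n\sqrt L\,e^{-\sum P(\beta_nc_j)}\,\E\big[Fe^{\beta_n\sum c_jX_j};\ V\in[y,y+1]\big].
\]
Its mass is bounded, by Lemma~\ref{lem:upper}. We have
\[
\sum P(\beta_nc_j)-LP(\beta_n)=-\min\{i,L\}\big(P(\beta_n)-2P(\beta_n/2)\big)\le-c\min\{i,L\}/\kappa.
\]
Hence, for every event $F$,
\begin{equation}\label{eq:untilt}
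\mu\big(F\cap\{V\in[y,y+1]\}\big)\le Cq\,e^{-y}\,e^{-c\min\{i,L\}/\kappa}\,Q(F).
\end{equation}
Let $O_k=\max_{k\kappa\le j\le(k+1)\kappa}|Z_j-Z_{k\kappa}|$.

\begin{lemma}\label{lem:osc}
Uniformly in $i,y,k$ and large $n$, we have $Q(|Z_{j'}-Z_j|^4)\le C((j'-j)/\kappa)^2$ for $0<j'-j\le\kappa$. For each fixed $a>0$, we have $Q(e^{aO_k})\le C_a$.
\end{lemma}

\begin{proof}
We can write $Z_{j'}-Z_j=\beta_n\sum d_lX_l$, where $d_l=\pm1$ on two intervals of length $j'-j$ and $d_l=0$ elsewhere. Apply Lemma~\ref{lem:upper}, after a shift of time, with $b_l=\beta_n(c_l+td_l)$. This is allowed for $|t|\le c_0\sqrt\kappa$, where $c_0$ is a small constant. Since $|P(b_l)-P(\beta_nc_l)|\le C(1+t^2)\beta_n^2$, we get
\[
Q\big(e^{t(Z_{j'}-Z_j)}\big)\le C\exp\big(C(1+t^2)(j'-j)/\kappa\big).
\]
Taking $t=\pm c_0\sqrt{\kappa/(j'-j)}$ gives the first claim.

Let $l_0=\lfloor\log_2\kappa\rfloor$. For $0\le l\le l_0$, let $\mathsf m_l$ be the largest absolute increment of $Z$ over a dyadic subinterval of the cell of length $2^{l_0-l}$. There are at most $2^{l+1}$ such intervals, and $O_k\le\sum\mathsf m_l$. Choose weights $\epsilon_l$ proportional to $2^{-l/4}$, with sum $1$. Then $a/\epsilon_l=O(\kappa^{1/4})$, so the last display gives $Q(e^{a\mathsf m_l/\epsilon_l})\le C_a2^l$. By H\"older's inequality, $Q(e^{aO_k})\le\prod_l(C_a2^l)^{\epsilon_l}$, which is bounded.
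\end{proof}

\subsection{The tail process}
Fix $K\in\N$, and let $z_n(s)=Z_{\lfloor\kappa s\rfloor}$ for $|s|\le K$.

\begin{proposition}\label{prop:local}
Let $\Phi$ be a bounded measurable functional of paths on $[-K,K]$ that vanishes on paths with supremum at most $-1$. Suppose that $\Phi$ is continuous for the uniform norm at $y+W$, for almost every $(y,W)$. Then
\[
q^{-1}\,\E\,\Phi(z_n)\longrightarrow A(\beta)\int_\R e^{-y}\,\mathbf E\,\Phi(y+W)\,dy.
\]
\end{proposition}

\begin{proof}
We first note that
\[
\mu\big(|Z_0|>y_0,\ \sup z_n>-1\big)\le C_Kqe^{-y_0}.
\]
Large positive values of $Z_0$ are covered by \eqref{eq:slab}. If $\beta>0$, then $z_n-Z_0$ is bounded, so large negative values cannot occur. If $\beta=0$, use \eqref{eq:untilt} with $i=0$. By Lemma~\ref{lem:osc} and Markov's inequality, $Q_{0,y}(\sup z_n>-1)\le C_Ke^{2y}$, and the bound follows by summing over integers $y$.

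It therefore suffices to prove the following. Under the measure $q^{-1}e^{Z_0}\mu$, the law of $(Z_0,z_n-Z_0)$ converges to $A(\beta)\,dy\otimes\operatorname{law}(W)$, tested against bounded continuous functions with compact support in $y$.

Put $\tilde y=\beta_n(S_L\psi-u)$ and $z=\beta_n(1+it)$. The scaling $t=t'/(\beta_n\sqrt L)$, Taylor's formula and Proposition~\ref{prop:spectral}(2) give
\begin{equation}\label{eq:laplace}
q^{-1}\int_{|\beta_nt|\le\delta}\hat\Theta(t)\,e^{LP(z)-zu}\,F_n(t)\,dt\longrightarrow F\int\Theta\,dy\qquad(\Theta\in\mathcal F).
\end{equation}
This holds whenever $F_n$ is uniformly bounded on the support of $\hat\Theta$ and $F_n(t'/(\beta_n\sqrt L))\to F$ for each $t'$.

\emph{The case $\beta>0$.} Let $G,H\in\mathcal U$, and choose $k$ with $G\circ T^k,H\circ T^k\in\HH$. Put $G_z=(G\circ T^k)e^{-zS_k\psi}$ and $H_z=(H\circ T^k)e^{zS_k\psi}$. By invariance,
\[
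\E\big[G\,e^{zS_N\psi}\,H\circ T^N\big]=\int\LL_z^N(G_z)H_z\,d\mu.
\]
Hence the limit
\[
\mathsf B(G,H)=\lim_{N\to\infty}e^{-NP(\beta)}\,\E\big[Ge^{\beta S_N\psi}H\circ T^N\big]=\int\Pi_\beta(G_\beta)H_\beta\,d\mu
\]
exists. It is a positive bilinear form of rank one, and $\mathsf B(1,1)>0$. Use Fourier inversion, with \eqref{eq:laplace} for $|\beta_nt|\le\delta$ and Proposition~\ref{prop:spectral}(3) for the remaining $t$. This gives
\[
q^{-1}\E\big[G\cdot H\circ T^L\cdot e^{\tilde y}\Theta(\tilde y)\big]\longrightarrow\mathsf B(G,H)\int\Theta\,dy.
\]

Let $\Xi=(\varphi\circ T^j,\chi\circ T^j)_{j\in\Z}$, which takes values in a compact product space. By Lemma~\ref{lem:sinai} and the Stone--Weierstrass theorem, the law of $(\Xi,\Xi\circ T^N)$ under $e^{\beta S_N\psi-NP(\beta)}\mu$ converges to a product measure $\mathsf m$. Apply the last display to $\Theta(y)e^{i\zeta y}$, with $\Theta>0$, and use L\'evy's continuity theorem. It follows that the law of $(\Xi,\Xi\circ T^L,\tilde y)$ under $q^{-1}e^{\tilde y}\mu$ converges vaguely to $\mathsf m\otimes dy$.

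Now $Z_0=\tilde y+\beta_n(\chi-\chi\circ T^L)$. This change of variable preserves $dy$, and it multiplies $\mathsf m$ by a function of product form. The resulting product measure is also the limit of the law of $(\Xi,\Xi\circ T^N)$ under $e^{\beta S_N\varphi-NP(\beta)}\mu$. So $A(\beta)$ and $\xi^\pm$ exist, this measure has mass $A(\beta)>0$, and its two factors give the laws of $\xi^-$ and $\xi^+$. Since $Z_{j+1}-Z_j=\beta_n(X_{L+j}-X_j)$, the claim follows.

\emph{The case $\beta=0$.} Replacing $\varphi$ by $\psi$ changes every $Z_j$ by $O(\beta_n)$, so we may make this replacement. Fix times $s_l\in[-K,K]$ and reals $\zeta_l$, and write
\[
\sum_l\zeta_l\big(z_n(s_l)-Z_0\big)=\beta_n\sum_jd_j\,\psi\circ T^j.
\]
The step sequence $d_j$ is supported within $K\kappa$ of $0$ and of $L$. It satisfies
\[
\frac1\kappa\sum_{0\le j<L}d_j\to-\sum_l\zeta_l|s_l|,\qquad\frac1{2\kappa}\sum_jd_j^2\to\operatorname{Var}\sum_l\zeta_lB(s_l).
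\]
Put $z_j=z\I_{[0,L)}(j)+i\beta_nd_j$. For bounded $t$, these numbers are $O(\beta_n)$. They are constant on finitely many intervals whose lengths tend to infinity. So Proposition~\ref{prop:spectral}(1) gives
\[
\E\exp\sum_jz_j\,\psi\circ T^j=(1+o(1))\exp\sum_jP(z_j),
\]
uniformly for bounded $t$. Only $O(\beta_n^{-2})$ of the $d_j$ are non-zero, and therefore
\[
\sum_jP(z_j)=LP(z)+\sigma^2\beta_n^2\Big(i(1+it)\sum_{0\le j<L}d_j-\frac12\sum_jd_j^2\Big)+O(\beta_n).
\]
Since $\sigma^2\beta_n^2\kappa\to1$, we can apply \eqref{eq:laplace} with $F=\mathbf E\exp(i\sum\zeta_lW(s_l))$. L\'evy's theorem gives convergence of the finite dimensional distributions, as in the first case. The jumps of $z_n$ are $O(\beta_n)$, so tightness follows from Lemma~\ref{lem:osc} and Kolmogorov's criterion.
\end{proof}

In particular $p\sim A(\beta)q$, which is Theorem~\ref{thm:main}(1), and $\mu(E_0)=O(p)$. Moreover, the law of $z_n$ given $Z_0>0$ converges to that of $\mathcal Z$.

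\subsection{Clusters are short}

\begin{proposition}\label{prop:blocks}
There are multiples $r$ and $\Gamma$ of $\kappa$, depending on $n$, such that
\begin{equation}\label{eq:blocks}
L\le\Gamma=o(r),\qquad r=o(v),\qquad\frac vr\sqrt{\alpha(\Gamma)}\to0.
\end{equation}
With $J=r/\kappa$, they can be chosen so that
\[
\varepsilon(K):=\limsup_{n\to\infty}\frac1p\,\mu\Big(E_0\cap\bigcup_{K\le k<J}E_k\Big)\longrightarrow0\qquad\text{as }K\to\infty.
\]
\end{proposition}

\begin{proof}
\emph{The case $\beta>0$.} Here $v=1/p$ grows exponentially in $L$. Take $\Gamma=\lceil\sqrt{Lv}\rceil$ and
\[
r=\big\lceil v\max\{\Gamma/v,\sqrt{\alpha(\Gamma)}\}^{1/2}\big\rceil.
\]
Then \eqref{eq:blocks} holds by Lemma~\ref{lem:mixing}. Put $a=P'(\beta)>0$.

By \eqref{eq:slab}, we may restrict to $0<Z_0\le y_0$, at the cost of a term $O(pe^{-y_0})$. Let $K$ be large in terms of $y_0$, and suppose that $Z_k>0$ for some $K\le k<r$. Since $Y_k=Y_0-S_k\varphi+S_k\varphi\circ T^L$, one of the following occurs:
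\begin{enumerate}
\item $S_k\varphi\le ka/2$ for some $k\in[K,L]$;
\item $T^Lx$ lies in $H_K=\{\sup_{k\ge K}S_k\psi/k>a/4\}$;
\item $T^Lx$ lies in $H'_n=\{\max_{0\le j<r}S_L\psi\circ T^j>u-2\|\chi\|_\infty\}$.
\end{enumerate}

For (1), apply Lemma~\ref{lem:upper} with $c_j=1$ on $[0,L)$, with $b_j=\beta_n-\eta$ on $[0,k)$, and with $b_j=\beta_n$ on $[k,L)$. For a small fixed $\eta>0$, this gives
\[
\mu\big(0<Z_0\le y_0,\ S_k\varphi\le ka/2\big)\le Cq\,e^{k(\eta a/2+P(\beta_n-\eta)-P(\beta_n))}\le Cqe^{-\eta ak/4}.
\]
These bounds are summable in $k$.

For (2) and (3), note that $\mu(H_K)\to0$ as $K\to\infty$ by Birkhoff's theorem, and that $\mu(H_n')\le Crq\to0$ by \eqref{eq:slab}. Since $w$ is integrable, a second use of \eqref{eq:slab} shows that these two events contribute an arbitrarily small multiple of $p$. Now let $K\to\infty$ and then $y_0\to\infty$.

\emph{The case $\beta=0$.} Let $\Lambda=\lceil L/\kappa\rceil$, which tends to infinity. Then $e^{-C\Lambda}\le p\le e^{-c\Lambda}$. By Lemma~\ref{lem:mixing}, the choices $\Gamma=\kappa\lceil\Lambda^{3/2}\rceil$ and $r=\kappa\Lambda^2$ satisfy \eqref{eq:blocks}.

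Take $i=k\kappa$ in \eqref{eq:untilt}. On $E_0\cap E_k$ we have $O_0+O_k>-2V$. So Lemma~\ref{lem:osc} gives $Q_{i,y}(E_0\cap E_k)\le C\min\{1,e^{2y}\}$. Summing \eqref{eq:untilt} over integers $y$, we get
\[
\mu(E_0\cap E_k)\le Cq\,e^{-c\min\{k,\Lambda\}}.
\]
Hence $\varepsilon(K)\le Ce^{-cK}+C\limsup_n\Lambda^2e^{-c\Lambda}=Ce^{-cK}$.
\end{proof}

\section{Convergence of the marked point processes}\label{sec:convergence}

We begin with a single block $[0,r)$. Let $D=(D_1,D_2,D_3)$ be the marks \eqref{eq:marks} of the set of all exceedances in the block, with $D=0$ if there are none.

\begin{proposition}\label{prop:one}
The marks $\mathsf d$ are almost surely finite, and $0<\theta(\beta)<\infty$. For every bounded continuous function $F$,
\begin{equation}\label{eq:one}
\frac1{Jp}\,\E\big[F(D);D\ne0\big]\longrightarrow\theta(\beta)\int F\,d\pi_\beta.
\end{equation}
Moreover, statements (3) and (4) of Theorem~\ref{thm:main} hold.
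\end{proposition}

\begin{proof}
Call an exceedance $j$ in the block \emph{$K$-early} if the block contains an exceedance at a time $\ge j+K\kappa$. Call it \emph{$K$-late} if the block contains one at a time $\le j-K\kappa$. By stationarity, the expected number of $K$-early exceedances is at most $(\varepsilon(K)+o(1))rp$. Similarly, the block contains a $K'$-late exceedance with probability at most $(\varepsilon(K')+o(1))Jp$.

At most $K\kappa$ exceedances in a block fail to be $K$-early. So the expected number of $K'$-late exceedances is at most
\[
\big(\varepsilon(K)+K\varepsilon(K')+o(1)\big)rp.
\]
Let $K'\to\infty$ and then $K\to\infty$. We find that the expected number of exceedances that are $K'$-early or $K'$-late is at most $(\varepsilon'(K')+o(1))rp$, where $\varepsilon'(K')\to0$. By Proposition~\ref{prop:local} and the portmanteau theorem, $\mathcal Z$ is positive at some $|s|>K'+1$ with probability at most $\varepsilon'(K')$. Hence $\mathsf d$ is almost surely finite.

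Since $\kappa D_3$ counts the exceedances,
\[
\frac1{Jp}\,\E[D_3F(D)]=\frac1{rp}\sum_{0\le j<r}\E[F(D);Z_j>0].
\]
Suppose that $j$ is neither $K'$-early nor $K'$-late, and is not within $K'\kappa$ of an end of the block. Then $D$ equals the marks of the path $z_n\circ T^j$ on $[-K',K']$. These marks are continuous at almost every $y+W$, because for almost every $y$ the zero set of $y+W$ has measure zero. Proposition~\ref{prop:local} and the limit $K'\to\infty$ therefore give
\begin{equation}\label{eq:biased}
\frac1{Jp}\,\E[D_3F(D)]\longrightarrow\mathbf E\,F(\mathsf d).
\end{equation}

To divide by $D_3$, we show that
\begin{equation}\label{eq:small}
\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac1{Jp}\,\mu(0<D_3\le\epsilon)=0.
\end{equation}
This is trivial if $\beta>0$. If $\beta=0$, the event implies that some cell contains at least one and at most $\epsilon\kappa$ exceedances. By Proposition~\ref{prop:local}, for all but countably many $\epsilon$, the limit superior is at most
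\[
\int e^{-y}\,\mathbf P\Big(\sup_{[0,1]}(y+W)>0,\ \int_0^1\I_{y+W(s)>0}\,ds\le\epsilon\Big)\,dy.
\]
This tends to $0$ by dominated convergence, since $W$ is continuous. Together, \eqref{eq:biased} and \eqref{eq:small} give \eqref{eq:one} and $0<\theta(\beta)<\infty$.

Finally, let $x\ge0$. Decompose the event $\{D_1>x\}$ according to the last cell in which $Z$ exceeds $x$. Propositions~\ref{prop:blocks} and~\ref{prop:local} give
\begin{align*}
\lim_{n\to\infty}\frac{\mu(D_1>x)}{Jp}
&=\lim_{K\to\infty}\int e^{-y}\,\mathbf P\Big(\sup_{[0,1)}(y+W)>x\ge\sup_{[1,K)}(y+W)\Big)\,dy\\
&=e^{-x}\lim_{K\to\infty}\mathbf E\big[e^{\sup_{[0,K)}W}-e^{\sup_{[1,K)}W}\big].
\end{align*}
For $x=0$ the left side is $\theta(\beta)$. This proves (3), and also the formula in (4) for $\beta>0$. In that case $\theta(\beta)<1$, because $W(1)$ is finite.

If $\beta=0$, the last expectation equals $\mathsf H(K)-\mathsf H(K-1)$, where $\mathsf H(K)=\mathbf Ee^{\sup_{[0,K]}W}$. The change of measure by the martingale $e^W$ gives
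\[
\mathsf H(K)=1+\mathbf E\sup_{0\le s\le K}\big(\sqrt2B(s)+s\big)\sim K.
\]
The differences converge to $\theta(0)$, so $\theta(0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only (2) remains. Fix $t_0>0$. Cover $[0,t_0v]$ by $m=O(v/r)$ blocks $[t_i,t_i+r)$, where $t_i=i(r+4\Gamma)$, and by the gaps between them. Note that $m=O(1/(Jp))$ and that $(t_{i+1}-t_i)/v\sim Jp$.

The probability of an exceedance in some gap is $O(mp\Gamma/\kappa)=O(\Gamma/r)$, which tends to $0$. Since $L/\kappa\to\infty$, the probability that some block contains two exceedances at distance at least $L$ is at most $C\varepsilon(K)+o(1)$, for every $K$. So, with probability tending to one, the clusters are exactly the non-empty sets of exceedances of the blocks.

Let $D^i$ be the marks of the $i$-th block. Let $F\ge0$ be a bounded Lipschitz function on $[0,\infty)\times[0,\infty)^3$ that vanishes for times $t\ge t_0$. Put $F_i(d)=F(t_i/v,d)\I_{d\ne0}$. As $r=o(v)$, it suffices to prove that
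\begin{equation}\label{eq:goal}
\E\exp\Big(-\sum_iF_i(D^i)\Big)\longrightarrow\exp\Big(-\theta(\beta)\iint(1-e^{-F})\,d\pi_\beta\,dt\Big).
\end{equation}

For the $i$-th block, replace by $\omega_*$ every excursion that does not meet $[t_i-\Gamma,t_i+r+2\Gamma]$. Let $\tilde Z_j$ and $\tilde D^i$ be the resulting excesses and marks. They depend only on the states in that interval. By (H1) and (H2), throughout the block,
\[
|\tilde Z_j-Z_j|\le C\gamma^\Gamma+C\gamma^{k_\Gamma\circ T^{t_i+r+\Gamma}}.
\]
By Markov's inequality, this is at most $\eta_n=C\sqrt{\alpha(\Gamma)}$ on all blocks, outside an event of probability $m\sqrt{\alpha(\Gamma)}=o(1)$.

Off that event, $D^i$ and $\tilde D^i$ vanish simultaneously, unless the maximum of $Z$ over some cell of the block lies in $[-\eta_n,\eta_n]$. By Proposition~\ref{prop:local}, the latter has probability $o(Jp)$. Moreover, with $j$ ranging over the block,
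\[
|\tilde D^i-D^i|\le\eta_n\I_{\max_jZ_j>-\eta_n}+\frac{\eta_n}\kappa\#\{j:Z_j>-\eta_n\}+\frac1\kappa\#\{j:|Z_j|\le\eta_n\}.
\]
By the same proposition, the right side has expectation $o(Jp)$. Hence
\[
\sum_i\E\big|F_i(D^i)-F_i(\tilde D^i)\big|\to0.
\]

The intervals on which the $\tilde D^i$ depend are separated by at least $\Gamma$. Therefore
\[
\Big|\E\prod_ie^{-F_i(\tilde D^i)}-\prod_i\E e^{-F_i(\tilde D^i)}\Big|\le m\,\alpha(\Gamma)\to0.
\]
So the left side of \eqref{eq:goal} equals $\prod_i\E e^{-F_i(D^i)}+o(1)$. By \eqref{eq:one}, uniformly in $i$,
\[
\E e^{-F_i(D^i)}=1-Jp\Big(\theta(\beta)\int\big(1-e^{-F(t_i/v,\,\cdot\,)}\big)\,d\pi_\beta+o(1)\Big).
\]
Taking logarithms gives a Riemann sum for the integral in \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:return}]
By Theorem~\ref{thm:main}, the variable $\tau_n\theta(\beta)A(\beta)q_n/\kappa_n$ converges to a standard exponential variable. This is the first claim when $\beta_n\equiv\beta>0$. The general case follows once we know that
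\begin{equation}\label{eq:cont}
\kappa_n\,\theta(\beta_n)A(\beta_n)\longrightarrow\theta(\beta)A(\beta).
\end{equation}
This relation does not involve $L_n$, so we are free to choose $L_n$ in order to prove it.

For large $n$, condition $(G_{\beta_n})$ holds. By the case of constant parameter, we may choose $L_n$ so large that \eqref{eq:regime} holds and $\tau_n/\mathcal T(L_n,\beta_n)$ converges to a standard exponential variable. Comparing the two normalisations of $\tau_n$ gives \eqref{eq:cont}. This also proves the statements about $\theta A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gumbel}]
Let $(L_n,\beta_n)$ satisfy \eqref{eq:regime} and $(G_\beta)$, and let $x\in\R$. Write $u_n+x/\beta_n=L_nP'(\beta_n')$. Then $\beta_n'-\beta_n=O(1/(\beta_nL_n))=o(\beta_n)$. The derivative of $I(b)$ with respect to $P'(b)$ is $b$, so $L_nI(\beta_n')-L_nI(\beta_n)\to x$. By Corollary~\ref{cor:return}, $\mathcal T(L_n,\beta_n')\sim e^x\mathcal T(L_n,\beta_n)$. The same corollary now shows that
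\begin{equation}\label{eq:gum}
\mathcal T(L_n,\beta_n)\sim n\quad\Longrightarrow\quad\mu\big(\beta_n(M_n-u_n)\le x\big)\to\exp(-e^{-x}).
\end{equation}

For (1), define $u_n=L_nP'(\beta_n)$ by
\[
\beta\big(u_n-L_nP'(\beta)\big)=\log n-L_nI(\beta)-\tfrac12\log L_n+\log\frac{\theta(\beta)A(\beta)}{\beta\sqrt{2\pi P''(\beta)}}.
\]
Then $\beta_n-\beta=O(L_n^{-1}\log L_n)$, and
\[
L_nI(\beta_n)=L_nI(\beta)+\beta\big(u_n-L_nP'(\beta)\big)+o(1).
\]
Thus $\mathcal T(L_n,\beta_n)\sim n$, and \eqref{eq:gum} applies.

For (2), choose $\bar\beta<\beta_*$ with $I(\bar\beta)>\limsup\log n/L_n$. By Corollary~\ref{cor:return}, the function $b\mapsto\mathcal T(L_n,b)$ is continuous, and
\[
\mathcal T(L_n,b)\le CL_ne^{Cb^2L_n}\qquad\text{for }L_n^{-1/2}\le b\le\bar\beta.
\]
For large $n$, it is therefore less than $n$ at $b=L_n^{-1/2}$, and it is greater than $n$ at $b=\bar\beta$. So a solution $\beta_n$ exists. For any sequence of solutions as in the statement, the same bound, with $\bar\beta$ increased if necessary, and $n/L_n\to\infty$ force $\beta_n^2L_n\to\infty$. Every subsequence has a further subsequence along which $\beta_n$ converges to a point of $[0,\beta_*)$, and there \eqref{eq:gum} applies.
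\end{proof}

\end{document}
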